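\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}

\title[Strongly symmetric fans and primitive normals]
{Strongly symmetric fans and primitive normals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cuntz, Ren and Trautmann that
crystallographic arrangements are in bijection with strongly symmetric smooth
fans. Every strongly symmetric fan, smooth or not, is encoded by the primitive
normals of its hyperplanes. In this encoding both directions of the theorem
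become one chain of equivalences. Projectivity also follows, with no smoothness
assumption.
\end{abstract}

\maketitle

\section{Introduction}

The Weyl chambers of a root system define a smooth projective toric variety,
see for instance \cite{Pro90}, \cite{BB11}. Its smoothness comes from the fact
that every set of simple roots is a basis of the root lattice. Cuntz \cite{C11}
took this property as the definition of a \emph{crystallographic arrangement}.
He showed that these arrangements describe the finite Weyl groupoids, which
arose in the theory of Hopf algebras and are classified in \cite{CH15}.

A complete fan is \emph{strongly symmetric} if its cones of codimension one fill
out a union of hyperplanes. Cuntz, Ren and Trautmann introduced this notion and
carried the classification over to toric geometry by the following result
\cite[Thm.\ 1.1 and 4.3]{CRT} (see Thm.\ \ref{main} for the maps).

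\begin{theor}
The crystallographic arrangements in a real vector space $V$ are in bijection
with the pairs $(N,\Sigma)$, where $N$ is a lattice in $V$ and $\Sigma$ is a
strongly symmetric smooth fan in $N$.
\end{theor}

Theirs is the only earlier proof known to us. It treats the two directions
separately \cite[Lemmas 4.1 and 4.2]{CRT}. To pass from a fan to an arrangement,
it assembles the roots from the dual bases of all the smooth maximal cones, and
then checks that different cones give the same normals to each hyperplane.

We obtain the bijection before considering smoothness. A complete fan is
determined by the union of its cones of codimension one. So a strongly symmetric
fan carries the same information as the set $R$ of primitive normals of its
hyperplanes (Prop.\ \ref{bij}). There is then nothing to assemble and no
compatibility to check: smoothness of the fan and the crystallographic axiom are
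two readings of one condition on $R$. The same uniqueness principle identifies
the fan with the normal fan of a zonotope. This replaces the computation with
positive roots in \cite[Prop.\ 5.1]{CRT} and gives:

\begin{corol}\label{proj}
The toric variety of any strongly symmetric fan is projective.
\end{corol}

The original proof is not long, and the simplification lies in the order of the
argument rather than in a new tool. The use of dual bases is as in \cite{CRT}.
Lemma \ref{unique} is standard and plays the role of \cite[Lemma 3.5]{CRT}, and
the simplicial case of Prop.\ \ref{bij} is indicated in \cite[Rem.\ 4.6]{CRT}.
Lemma \ref{exist} is a form of the usual description of an arrangement by sign
vectors; for root systems compare \cite[Sect.\ 1.1]{BB11}. The link between
arrangements and zonotopes is classical \cite[Sect.\ 7.3]{Zie}, and its use for
toric varieties can be found in \cite{Mae}. Our proof of the theorem quotes only
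two textbook facts about cones. It includes the fan axioms and the injectivity of
the correspondence, which \cite{CRT} leaves to the reader.

Section \ref{prel} fixes the terminology. In Section \ref{fans} we describe all
strongly symmetric fans, and in Section \ref{corresp} we single out the smooth
ones. Cor.\ \ref{proj} is proved in Section \ref{projectivity}.

\section{Preliminaries}\label{prel}

Throughout, $V$ is a real vector space of dimension $r\ge1$, hyperplanes are
linear, and lattices have full rank. For $S\subseteq V^*$ put
\begin{align*}
S^\vee&=\{v\in V\mid \alpha(v)\ge0\text{ for all }\alpha\in S\},\\
S^\perp&=\{v\in V\mid \alpha(v)=0\text{ for all }\alpha\in S\}.
\end{align*}

\subsection{Fans}
Let $N\subseteq V$ be a lattice and $M\subseteq V^*$ its dual. A nonzero
$\alpha\in M$ is \emph{primitive} if $\RR\alpha\cap M=\ZZ\alpha$. An
\emph{$N$-cone} is a convex cone that is generated by finitely many elements of
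$N$ and contains no line. The two facts we quote are the following, see
\cite[Sect.\ 1.2]{CLS} and \cite[Ch.\ 7 and 8]{Sch}.
\begin{itemize}
\item[(F1)] If $S\subseteq M$ is finite and spans $V^*$, then $S^\vee$ is an
$N$-cone, and its faces are the sets $S^\vee\cap T^\perp$ with $T\subseteq S$.
\item[(F2)] The relative boundary of an $N$-cone is the union of its proper
faces, and also the union of its facets.
\end{itemize}

A \emph{fan in $N$} is a nonempty set $\Sigma$ of $N$-cones, closed under taking
faces, in which any two cones meet in a common face. It is \emph{complete} if it
is finite and covers $V$, and \emph{smooth} if each of its cones is generated by
part of a $\ZZ$-basis of $N$. The set of its $k$-dimensional cones is denoted by
$\Sigma(k)$.

\subsection{Crystallographic arrangements}
By a \emph{set of normals} we mean a finite spanning set
$R\subseteq V^*\smallsetminus\{0\}$ with $\RR\alpha\cap R=\{\pm\alpha\}$ for all
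$\alpha\in R$. It is \emph{primitive in $M$} if it consists of primitive elements
of $M$. Its arrangement is $\Ac=\{\alpha^\perp\mid\alpha\in R\}$.

The \emph{chambers} of $\Ac$ are the connected components of
$V\smallsetminus\bigcup_{H\in\Ac}H$. A \emph{wall} of a chamber $K$ is an
$H\in\Ac$ with $\dim(H\cap\overline K)=r-1$, and we put
\[ B^K=\{\alpha\in R\mid \alpha^\perp\text{ is a wall of }K,\
\alpha>0\text{ on }K\}. \]
The arrangement is \emph{simplicial} if each closed chamber $\overline K$ has the
form $B^\vee$ for a basis $B$ of $V^*$.

\begin{defin}[\cite{C11}]
The pair $(\Ac,R)$ is \emph{crystallographic} if $\Ac$ is simplicial and
\begin{itemize}
\item[(I)] $R\subseteq\ZZ B^K$ for every chamber $K$.
\end{itemize}
\end{defin}

\begin{remar}\label{cover}
A nonempty convex set covered by finitely many hyperplanes lies in one of them.
Indeed, the product of their linear forms vanishes on the affine hull of the set,
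and hence so does one factor.

In particular, if $\overline K=B^\vee$ for a basis $B$, then the walls of $K$ are
the spans $\beta^\perp$, $\beta\in B$, of its facets. Thus
\begin{equation}\label{scale}
B^K=\{\lambda_\beta\beta\mid\beta\in B\}
\quad\text{for suitable }\lambda_\beta>0.
\end{equation}
\end{remar}

\section{Strong symmetry of fans}\label{fans}

For a fan $\Sigma$ let $D(\Sigma)$ be the union of the cones in $\Sigma(r-1)$.

\begin{defin}[\cite{CRT}]
A fan $\Sigma$ is \emph{strongly symmetric} if it is complete and $D(\Sigma)$ is
the union of a finite set $\Ac(\Sigma)$ of hyperplanes.
\end{defin}

Applying Rem.\ \ref{cover} to each $\tau\in\Sigma(r-1)$ and to each
$H\in\Ac(\Sigma)$ gives
\begin{equation}\label{span}
\Ac(\Sigma)=\{\langle\tau\rangle_\RR\mid\tau\in\Sigma(r-1)\}.
\end{equation}

\begin{lemma}\label{unique}
Let $\Sigma$ be a complete fan. Then $\Sigma$ consists of the faces of the cones
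in $\Sigma(r)$, and the interiors of the cones in $\Sigma(r)$ are the connected
components of $V\smallsetminus D(\Sigma)$. In particular, $D(\Sigma)$ determines
$\Sigma$.
\end{lemma}

\begin{proof}
The union of the cones in $\Sigma(r)$ is closed and dense, so it is $V$. If
$\sigma\in\Sigma$ contains a relative interior point of $\tau\in\Sigma$, then the
common face $\sigma\cap\tau$ equals $\tau$ by (F2). Hence every cone is a face of
one in $\Sigma(r)$, and the interior of a cone in $\Sigma(r)$ meets no other
cone. Its boundary lies in $D(\Sigma)$ by (F2). So $V\smallsetminus D(\Sigma)$ is
the disjoint union of these interiors, which are open and connected.
\end{proof}

\begin{lemma}\label{exist}
Let $R\subseteq M$ be a set of normals with arrangement $\Ac$. Then
\[ \Sigma_R:=\{S^\vee\mid S\subseteq R,\ S\cup-S=R\} \]
is a strongly symmetric fan in $N$ with $\Ac(\Sigma_R)=\Ac$.
\end{lemma}

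\begin{proof}
Since $R\smallsetminus S\subseteq-S$, enlarging $S$ within $R$ amounts to turning
some of the inequalities defining $S^\vee$ into equations. So by (F1), $S^\vee$
is an $N$-cone whose faces are the $T^\vee$ with $S\subseteq T\subseteq R$. As
$S_1^\vee\cap S_2^\vee=(S_1\cup S_2)^\vee$, the set $\Sigma_R$ is a fan.

It is complete because $v\in S^\vee$ for $S=\{\alpha\in R\mid\alpha(v)\ge0\}$.
The interior of a cone $S^\vee$ in $V$ is given by the strict inequalities, so
$v$ is interior to some cone if and only if no $\alpha\in R$ vanishes at $v$. By
Lemma \ref{unique}, $D(\Sigma_R)=\bigcup_{H\in\Ac}H$.
\end{proof}

\begin{propo}\label{bij}
The map $R\mapsto\Sigma_R$ is a bijection from the sets of normals that are
primitive in $M$ to the strongly symmetric fans in $N$.
\end{propo}

\begin{proof}
Let $\Sigma$ be strongly symmetric. By \eqref{span}, each $H\in\Ac(\Sigma)$ is
spanned by elements of $N$, so it has exactly two primitive normals in $M$. By
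Lemma \ref{exist}, the set $R$ of all these is the only possible preimage of
$\Sigma$. It spans $V^*$, because the subspace $R^\perp$ lies in every closed
chamber, and these are $N$-cones by Lemma \ref{unique}. Finally
$D(\Sigma_R)=D(\Sigma)$, so $\Sigma_R=\Sigma$.
\end{proof}

\section{The correspondence}\label{corresp}

\begin{theor}\label{main}
For a crystallographic arrangement $(\Ac,R)$ in $V$, the group $\ZZ R$ is a
lattice; let $N_R$ be its dual. Then
\[ (\Ac,R)\longmapsto(N_R,\Sigma_R) \]
is a bijection onto the set of pairs $(N,\Sigma)$ of a lattice $N\subseteq V$ and
a strongly symmetric smooth fan $\Sigma$ in $N$. The inverse sends $(N,\Sigma)$
to $\Ac(\Sigma)$ with its primitive normals.
\end{theor}

\begin{proof}
Let $(\Ac,R)$ be crystallographic. Each $B^K$ is a basis of $V^*$ by
\eqref{scale}, and generates $\ZZ R$ by (I). So $\ZZ R$ is a lattice. Moreover
$R$ is primitive in it: by \eqref{span} and Lemma \ref{unique} applied to
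$\Sigma_R$, each $\alpha^\perp$ with $\alpha\in R$ is a wall of some chamber $K$,
and then $\alpha$ or $-\alpha$ belongs to the $\ZZ$-basis $B^K$.

Now fix dual lattices $N$ and $M$, and let $R$ be any set of normals that is
primitive in $M$, with arrangement $\Ac$. By Prop.\ \ref{bij}, the theorem
follows from the chain
\begin{align*}
&\Sigma_R\text{ is smooth in }N\\
\iff{}&\text{each closed chamber is $B^\vee$ for a $\ZZ$-basis $B$ of $M$}\\
\iff{}&\text{$\Ac$ is simplicial and each $B^K$ is a $\ZZ$-basis of $M$}\\
\iff{}&\text{$(\Ac,R)$ is crystallographic and $\ZZ R=M$.}
\end{align*}
The first step is passage to dual bases, since $\Sigma_R$ consists of the faces
of the closed chambers. The second is \eqref{scale}, since a ray contains at most
one primitive vector. The third is (I), since $B^K\subseteq R\subseteq M$.
\end{proof}

\begin{remar}
In \cite{CRT}, $\Sigma_R$ is defined as the set of intersections of closed
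chambers. This is the same fan. Such intersections belong to our $\Sigma_R$ by
the fan axioms. Conversely, let $v$ be a relative interior point of
$\tau\in\Sigma_R$. The closed chambers containing $v$ have $\tau$ as a face and
cover a neighbourhood of $v$. If $w$ lies in all of them, then one of them
contains both $\varepsilon w$ and $v-\varepsilon w$ for a small $\varepsilon>0$.
The sum of these two vectors lies in the face $\tau$, so $w\in\tau$. Hence $\tau$
is the intersection of these chambers.
\end{remar}

\begin{remar}
As usual in toric geometry, the lattice is part of the data. For example, the
root systems $B_r$ and $C_r$ in their standard coordinates give the same cones
but different lattices. The bijection commutes with $\mathrm{GL}(V)$, so it also
matches the isomorphism classes on the two sides.
\end{remar}

\section{Projectivity}\label{projectivity}

For a polytope $P\subseteq V^*$ and $v\in V$, let $P^v$ be the face of $P$ on
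which $v$ is minimal. We use the standard properties of normal fans
\cite[Sect.\ 2.3 and 3.1]{CLS}: if $P$ has dimension $r$ and vertices in $M$,
then the cones $\sigma_F=\{v\in V\mid F\subseteq P^v\}$, for the nonempty faces
$F$ of $P$, form a complete fan $\Sigma_P$ in $N$. One has
$\dim\sigma_F=r-\dim F$, and the toric variety of $\Sigma_P$ is projective.

\begin{proof}[Proof of Cor.\ \ref{proj}]
By Prop.\ \ref{bij} the fan is $\Sigma_R$ for a set of normals $R\subseteq M$.
The zonotope $P=\sum_{\alpha\in R}[0,\alpha]$ has dimension $r$ and vertices in
$M$. A vector $v$ lies in $D(\Sigma_P)$ exactly when
$P^v=\sum_{\alpha\in R}[0,\alpha]^v$ contains an edge, that is, when
$\alpha(v)=0$ for some $\alpha\in R$. Thus $D(\Sigma_P)=D(\Sigma_R)$, and
$\Sigma_P=\Sigma_R$ by Lemma \ref{unique}.
\end{proof}

\begin{remar}
The vertices of $P$ are the sums of those $\alpha\in R$ that are positive on a
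given chamber. In the crystallographic case $P$ is therefore twice the polytope
of \cite[Prop.\ 5.1]{CRT}.
\end{remar}

\end{document}
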